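# Embedding the Fréchet Distance into $\ell_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite metric space embeds isometrically into $\ell_\infty$, but the dimension may be huge. Indyk asked whether the Fréchet distance has an embedding into $\ell_\infty$ of low dimension and low distortion. We show that it does not, and we determine the trade-off up to logarithmic factors in the exponent. Consider curves with $m$ vertices in $\{0,\dots,\Delta\}^d$, for fixed $d$. We prove two results for both the continuous and the discrete Fréchet distance: (1) distortion $c$ can be achieved in dimension $(m\Delta)^{O(1+m\log^4 m/c^2)}$, and (2) if $\Delta\ge\sqrt m$, then distortion $c$ requires dimension $2^{\Omega(m/c^2)-1}$, even for $d=1$. Thus constant distortion needs exponential dimension. On such grids of polynomial size, the best distortion in polynomial dimension is $\sqrt m$ up to logarithmic factors.

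## 1 Introduction

Collections of trajectories, time series and handwritten strokes are often compared under the Fréchet distance, which respects the order of the points along each curve. Searching such a collection is difficult because every pair of curves comes with its own alignment. An embedding would remove this difficulty: it maps each curve separately to a vector, so that distances are roughly preserved. The natural target is $\ell_\infty^D$. The Fréchet distance is itself a maximum, and $\ell_\infty^D$ supports efficient approximate nearest neighbor search [12]. Our goal is to find out how large $D$ has to be.

### 1.1 Related Work

The Hausdorff distance, which ignores the order of the points, embeds well into $\ell_\infty$. This was shown by Farach-Colton and Indyk [8]; see also Backurs and Sidiropoulos [2]. Indyk posed the corresponding question for the Fréchet distance in Matoušek's collection of open problems on embeddings [17]. His nearest neighbor structure for curves uses product metrics instead [13].

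Matoušek [16] proved that every metric on $K$ points embeds with distortion $2q-1$ into $\ell_\infty$ of dimension $O(qK^{1/q}\log K)$. For our curves this gives dimension $(m\Delta)^{O(1+m/c)}$, which is polynomial only when the distortion is linear in $m$. The locality-sensitive hashing of Driemel and Silvestri [6] also loses a factor linear in $m$ when its collision probability is constant. Driemel and Krivošija [5] studied random projections, which map curves to curves on a line.

Bringmann et al. [3] gave conditional lower bounds for near neighbor search among curves with approximation factors below 3. For a single pair of curves, Cheng et al. [4] obtained a constant-factor approximation in strongly subquadratic time. The factor was later reduced to $3+\varepsilon$ [20], and Huang et al. [11] achieved a constant factor in $O(m^{1+\varepsilon})$ time. These algorithms examine both curves together and do not give embeddings. We know of no published bound that excludes constant distortion in polynomial dimension.

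Our starting point is the work of Gudmundsson, Mirzanezhad, Mohades and Wenk [10] on curves with long edges. They build a matching greedily from longest prefixes. Their Cutting Lemma rests on the fact that all candidates for a cut lie in a small ball, so the choice among them is harmless if the next edge is long.

### 1.2 Our Contribution

We apply this cutting argument to arbitrary curves, with greedily chosen long *pieces* in place of long edges. In Section 3 this yields an embedding with distortion $c$ and dimension $(m\Delta)^{O(1+m\log^4m/c^2)}$ (Theorem 9). In Section 4 we prove the unconditional lower bound $\log(2D)=\Omega(m/c^2)$ (Theorem 13), which answers Indyk's question in the negative.

For $\sqrt m\le\Delta\le m^{O(1)}$, the best distortion in polynomial dimension therefore lies between
$$\Omega\big(\sqrt{m/\log m}\big)\qquad\text{and}\qquad O\big(\sqrt m\,\log^2 m\big).$$
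The lower bound also holds for curves with real coordinates, since they include the grid curves. The upper bound is an existence result, and we do not claim that its coordinates can be evaluated in polynomial time.

## 2 Preliminaries

We first fix the notation. Let $m,\Delta\ge2$ and $N=m\Delta$. Let $\mathcal C$ be the set of polygonal curves with $m$ vertices in $\{0,\dots,\Delta\}^d$. Vertices may repeat, so shorter curves are included. Hidden constants depend only on $d$, and $\log$ has base 2. For a pseudometric $\delta$ on $\mathcal C$, a map $\Phi:\mathcal C\to\mathbb R^D$ is an *embedding with distortion $c$* if
$$\delta(P,Q)/c\le\|\Phi(P)-\Phi(Q)\|_\infty\le\delta(P,Q)\qquad\text{for all }P,Q\in\mathcal C .$$
In particular, every coordinate of $\Phi$ is 1-Lipschitz.

### 2.1 Continuous and Discrete Fréchet Distance

A *matching* of two curves traverses both continuously from start to end without moving backward. Its *width* is the largest Euclidean distance between simultaneous positions. The *Fréchet distance* $\delta_F$ is the infimum of the widths. The *discrete Fréchet distance* $\delta_{dF}$ is defined in the same way for the vertex sequences, where each step advances by one position in one or both sequences. Both distances are pseudometrics.

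We use two known facts.

* **(F1)** If all edges have length at most $L$, then $\delta_F\le\delta_{dF}\le\delta_F+L$ [7].
* **(F2)** The value $\delta_F(P,Q)$ is the distance between two vertices, the distance between a vertex and an edge, or the common distance of two different vertices to a point on an edge [1].

For a point sequence $x$ and indices $a\le b$, we call $x[a,b]=(x_a,\dots,x_b)$ a *subcurve* of $x$. Joining and restricting matchings gives the following.

**Observation 1.**

1. Repeating a point does not affect $\delta_{dF}$. Concatenations satisfy $\delta_{dF}(xx',yy')\le\max\{\delta_{dF}(x,y),\delta_{dF}(x',y')\}$.
2. For any $x,y$ there is a non-decreasing map $\mu$ from the indices of $x$ to those of $y$ with $\delta_{dF}(x[a,b],y[\mu(a),\mu(b)])\le\delta_{dF}(x,y)$ for all $a\le b$. If $x$ has at least two points, $\mu$ can be chosen to map the first index to the first and the last to the last.

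### 2.2 The Main Idea

A coordinate sees only one curve. It therefore needs a way to refer to a position that survives small perturbations. If a short subcurve has at most about $c$ approximate occurrences, then "its $j$-th occurrence" is such a reference. We cut the curve greedily at positions of this kind. Between the cuts, short subcurves occur many times, so a piece has an approximate description of about $m/c$ bits. Allowing an error of about $c$ saves another factor $c$ in specifying that description. Each coordinate checks one piece and is specified by about $m/c^2$ bits.

For the lower bound we build a zigzag with $O(c)$ teeth that can be deformed continuously into a zigzag with one more tooth. We chain about $m/c$ copies. An extra tooth always changes the chain substantially, yet it hardly matters which copy produced it. A coordinate that detects the extra tooth must thus respond to every copy. We show that a Lipschitz function can do this on only an exponentially small fraction of the chains.

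## 3 An Embedding by Greedy Cutting

We construct the embedding in four steps. Section 3.1 identifies the possible cuts, and Section 3.2 gives short names to the parts between them. Section 3.3 defines the coordinates. Section 3.4 proves that two curves with similar coordinates are close.

We first put both distances into one form. Keep one curve from each class of curves at distance zero. Replace every edge by $M+1$ equally spaced points, with consecutive edges sharing an endpoint. For $\delta_{dF}$ take $M=1$, and for $\delta_F$ take $M=d\Delta^2$.

By (F2) and integrality, every nonzero value of $\delta_F$ on $\mathcal C$ is at least $1/(\sqrt d\Delta)$. So by (F1), the discrete distance of two sampled curves lies between $\delta_F$ and $2\delta_F$. It therefore suffices to embed the resulting set $\mathcal X$ of sequences under $\delta=\delta_{dF}$. Each sequence has $n=(m-1)M+1=N^{O(1)}$ points, and $|\mathcal X|=N^{O(m)}$. The words *vertex* and *edge* continue to refer to the original curve.

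Fix an integer $k$ with $1\le k\le m$, and put $R=9k$ and $\ell=\lceil m/k\rceil$. Until Theorem 9 we work at a single distance scale, which we take as the unit of length.

### 3.1 Anchors and Templates

**Definition 2 (Anchor).** A *window* of $x\in\mathcal X$ is a subcurve consisting of between 1 and $\ell$ whole edges. An *occurrence* of a window $z$ is a subcurve $x[a,b]$ with $\delta(x[a,b],z)\le2R$. The window is *rare* if at most $k$ edges of $x$ contain the last index of an occurrence. An *anchor* is the last vertex of a rare window.

A *program* is a list of sequences, called its lines, each with $O(n)$ points. Every line is a sampled edge between two grid points, a subcurve of an earlier line, or the concatenation of two earlier lines. A *template* is the last line of a program with $O((m/k)\log^2m+k)$ lines. We fix both hidden constants large enough for the next lemma.

There are $N^{O(1)}$ choices per line. Hence the set $\mathcal W$ of templates satisfies
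$$B:=\ln|\mathcal W|=O\big(((m/k)\log^2 m+k)\log N\big).\tag{1}$$
The next proof is an approximate version of compression by string attractors [14]. Sampling to hit frequent subcurves also appears in [4].

**Lemma 3 (Compression).** Every window of $x$ is a template. If $v<v'$ are vertices of $x$ with no anchor strictly between them, then $\delta(x[v,v'],\mathcal W)=O(R\log m)$.

*Proof.* A window has a program with $O(\ell)$ lines, which proves the first claim.

For the second, remove the last edge of $x[v,v']$, and let $\mathcal G$ be the set of windows contained in the remainder. None of them is rare. So for each $z\in\mathcal G$, a random edge of $x$ contains the last index of an occurrence of $z$ with probability more than $k/m$. Since $|\mathcal G|\le m^2$, there is a set $H$ of $O((m/k)\log m)$ edges such that every $z\in\mathcal G$ has an occurrence ending on an edge of $H$.

For $0\le\lambda\le\lceil\log\ell\rceil$, let $\mathcal G_\lambda$ consist of the windows in $\mathcal G$ with at most $2^\lambda$ edges. For $h\in H$, consider all occurrences of windows in $\mathcal G_\lambda$ that end on $h$. If there are any, choose one, $x[a,b]$, with smallest $a$. Let $T_{h,\lambda}$ be the subcurve from $a$ to the end of $h$. It contains all of these occurrences.

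By induction on $\lambda$, we construct lines $T'_{h,\lambda}$ with $\delta(T_{h,\lambda},T'_{h,\lambda})\le(4\lambda+2)R$. By Observation 1(2), this implies:

$(*)$ Every window in $\mathcal G_\lambda$ is within $(4\lambda+4)R$ of a subcurve of some $T'_{h,\lambda}$.

The chosen occurrence $x[a,b]$ is within $2R$ of some $z\in\mathcal G_\lambda$. If $\lambda=0$, then $z$ is an edge and we use it as a line. Otherwise we split $z$ into at most two windows of $\mathcal G_{\lambda-1}$ and concatenate their approximations from $(*)$. In both cases the result is within $4\lambda R$ of $z$. Appending the part of $h$ from $b$ onward gives $T'_{h,\lambda}$. This takes $O(1)$ new lines, and by induction $T'_{h,\lambda}$ has at most $(3\cdot2^\lambda-1)(M+1)$ points.

Finally, split the remainder of $x[v,v']$ into at most $\lceil m/\ell\rceil\le k$ windows. Approximate each by $(*)$, concatenate the results, and append the removed edge. The program has $O(|H|\log m+k)$ lines with $O(n)$ points each, and the error is $O(R\log m)$. ∎

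### 3.2 Short Names for Templates

There are too many templates to give each its own coordinate. We select among them using the exponential shifts of Miller, Peng and Xu [18].

A *seed* $\sigma$ assigns a number $\xi_w\ge0$ to every $w\in\mathcal W$ and *marks* some of the templates. For a sequence $z$, define
$$\operatorname{lead}_w(z)=\min_{w'\ne w}\big(\delta(z,w')-\xi_{w'}\big)-\big(\delta(z,w)-\xi_w\big).$$
This function is 2-Lipschitz in $z$. For each $z$, at most one template has positive lead. We say that $\sigma$ *names $w$ in $x$ with slack $\eta$* if $w$ is marked and $\operatorname{lead}_w(z)\ge5-2\eta$ for some subcurve $z$ of $x$. Put $\beta=\lceil B/k\rceil$.

**Lemma 4 (Naming).** There is a set $\Sigma$ of $\exp(5\beta)N^{O(1)}$ seeds with the following property. For all $x,y\in\mathcal X$ and every subcurve $z$ of $x$, there are $\sigma\in\Sigma$ and $w\in\mathcal W$ such that

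1. $\delta(z,w)\le\delta(z,\mathcal W)+7k$,
2. $\sigma$ names $w$ in $x$ with slack 0, and
3. $\sigma$ names no other template in $x$ or in $y$ with slack 2.

*Proof.* Fix $x,y,z$. Draw the $\xi_w$ independently from the exponential distribution with rate $\beta$. Conditioning on all shifts other than $\xi_w$ shows that
$$\Pr[\operatorname{lead}_w(z)\ge5]\ge\exp(-5\beta)\Pr[\operatorname{lead}_w(z)\ge0].$$
The events on the left are disjoint, and those on the right cover all outcomes. So with probability at least $\exp(-5\beta)$, some $w$ has lead at least 5 on $z$.

The probability that some shift exceeds $k+6$ is at most $\exp(B-\beta k-6\beta)\le\exp(-5\beta)/2$. Hence, with probability at least $\exp(-5\beta)/2$, such a $w$ exists and $\xi_w\le7k$. Comparing $w$ with a template nearest to $z$ then gives (1).

Now mark each template independently with probability $1/(2n^2)$. At most $2n^2$ templates have positive lead on a subcurve of $x$ or $y$. With probability at least $1/(8n^2)$, the template $w$ is marked and none of the others among them is. This gives (2) and (3).

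One seed thus succeeds with probability at least $\exp(-5\beta)/(16n^2)$. There are $N^{O(m)}$ triples $(x,y,z)$. By a union bound, some set of $O(\exp(5\beta)\,n^2m\log N)$ seeds serves them all. ∎

### 3.3 The Coordinates

We now make the phrase "the $j$-th occurrence" precise.

**Definition 5 (Chains and Zones).** Let $u\in\mathcal X$, let $w$ be a template with last point $\omega$, and let $t\ge0$. An index $b$ is a *$t$-end* if $\delta(u[a,b],w)\le t$ for some $a\le b$. It is *$t$-far* if $\|u_b-\omega\|\ge3R-t$. A *$t$-chain of length $J$* is a sequence of indices
$$e_1\le f_1\le e_2\le\dots\le f_{J-1}\le e_J$$
in which every $e_j$ is a $t$-end and every $f_j$ is $t$-far. For $t\le R$, a *$t$-zone* is a maximal interval of indices that contains a $t$-end and no $t$-far index.

Let $t\le R$. The point at a $t$-end is within $t$ of $\omega$, so a $t$-end is not $t$-far. The number of $t$-zones therefore equals the length of a longest $t$-chain, and the $j$-th end of a longest chain lies in the $j$-th zone. A $t$-chain remains a chain when $t$ grows, so the number of zones is non-decreasing in $t$. The points of one zone have diameter less than $6R$.

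An *address* is either one of the symbols *first* and *last*, or a tuple $(\sigma,t,J,j)$ with $\sigma\in\Sigma$ and integers $0\le t\le R$ and $1\le j\le J\le k+1$. An index of $u$ *has address $(\sigma,t,J,j)$ with slack $\eta$* if it is the $j$-th end of a $(t+\eta)$-chain of length $J$, for some template that $\sigma$ names in $u$ with slack $\eta$. For every slack, the address *first* belongs only to index 1 and the address *last* only to index $n$.

Fix $\rho=O(R\log m)$ that exceeds the error bound of Lemma 3 by at least $6R+2+7k$.

**Definition 6 (Tests).** There are two kinds of tests.

* A *count test* consists of an address. A sequence $u$ passes it with slack $\eta$ if some index has that address with slack $\eta$.
* A *piece test* consists of two addresses $\alpha,\alpha'$ and a seed $\sigma\in\Sigma$. A sequence $u$ passes it with slack $\eta$ if there are indices $a\le b$ such that:
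  1. $a$ has address $\alpha$ and $b$ has address $\alpha'$, both with slack $\eta$;
  2. $\delta(u[a,b],w)\le\rho+\eta$ for some $w$ that $\sigma$ names in $u$ with slack $\eta$;
  3. $u[a,b]$ has diameter at least $6R+2-2\eta$, unless $\alpha'$ is *last*.

The *value* of a test on $u$ is the least $\eta\in[0,3]$ with which $u$ passes, or 3 if there is none.

The least such slack exists, because there are finitely many witnesses and all inequalities are non-strict. The number of tests is $\exp(O(\beta))N^{O(1)}$.

**Lemma 7 (Lipschitz Tests).** The value of every test is 1-Lipschitz on $\mathcal X$.

*Proof.* Suppose $u$ passes with slack $\eta$, and let $\varepsilon=\delta(u,u')$. Keep the witnessing templates, and map all witnessing indices to $u'$ by Observation 1(2). Their weak order is preserved, as are the first and last index. Distances to templates and to fixed points change by at most $\varepsilon$. Leads and diameters change by at most $2\varepsilon$. Hence $u'$ passes with slack $\eta+\varepsilon$. ∎

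### 3.4 Cutting into Long Pieces

The next lemma is our counterpart of the Cutting Lemma of [10]. Zones take the place of their balls, and condition 3 of the piece test replaces their assumption on edge lengths.

**Lemma 8 (Cutting into Long Pieces).** Let $x,y\in\mathcal X$. If the values of every test on $x$ and $y$ differ by at most 1, then $\delta(x,y)=O(k\log m)$.

*Proof.* **Cutting $x$.** Let $p_0=1$. Given $p_{i-1}<n$, let $p_i$ be the first later anchor for which $x[p_{i-1},p_i]$ has diameter at least $6R+2$. If there is none, let $p_i=n$. This produces $p_0<\dots<p_q=n$ and pieces $z_i=x[p_{i-1},p_i]$.

Let $v$ be the last anchor strictly between $p_{i-1}$ and $p_i$, or $v=p_{i-1}$ if there is none. By the greedy choice, $x[p_{i-1},v]$ has diameter less than $6R+2$. So $z_i$ is within $6R+2$ of $x[v,p_i]$, and Lemma 3 gives $\delta(z_i,\mathcal W)\le\rho-7k$. Applying Lemma 4 to $x,y,z_i$ yields a seed $\sigma_i$ and a template $w_i$ with $\delta(z_i,w_i)\le\rho$.

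**Addressing the cuts.** Let $0<i<q$, and let $z$ be a rare window ending at $p_i$. Since $z\in\mathcal W$, Lemma 4 yields a seed $\hat\sigma_i$ and a template $\hat w_i$ with $\delta(z,\hat w_i)\le7k$.

Consider the $t$-zones of $x$ for $\hat w_i$, where $7k\le t\le9k$. There is at least one, because $p_i$ is a $t$-end. Every $t$-end is the last index of an occurrence of $z$, so the $t$-ends lie on at most $k$ edges. Two $t$-ends on the same edge lie in the same zone, because balls are convex. Hence there are at most $k$ zones.

The number of zones is non-decreasing along the $k+1$ values $7k,7k+2,\dots,9k$. So it takes the same value $J_i$ at two consecutive ones, $t_i$ and $t_i+2$. Let $p_i$ lie in the $j_i$-th $t_i$-zone. Then $p_i$ has the address $\alpha_i=(\hat\sigma_i,t_i,J_i,j_i)$ with slack 0. Let $\alpha_0$ be *first* and $\alpha_q$ be *last*.

**Finding the pieces in $y$.** For $1\le i\le q$, the sequence $x$ passes the piece test $(\alpha_{i-1},\alpha_i,\sigma_i)$ with slack 0. Therefore $y$ passes it with slack 1, say with indices $a_i\le b_i$. By Lemma 4(3), the templates used by $y$ are exactly those chosen above. We obtain $a_1=1$, $b_q=n$ and
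$$\delta(z_i,y[a_i,b_i])\le2\rho+1.\tag{2}$$
For $i<q$, the piece $y[a_i,b_i]$ also has diameter at least $6R$.

We claim that $b_i$ and $a_{i+1}$ lie in a common zone of $y$, for $0<i<q$. Consider the count test $(\hat\sigma_i,t_i,J_i+1,1)$. By Lemma 4(3) and the choice of $t_i$, the sequence $x$ fails it with slack 2. Hence $y$ fails it with slack 1.

On the other hand, $b_i$ has address $\alpha_i$ with slack 1. So $\hat\sigma_i$ names $\hat w_i$ in $y$ with slack 1, and $y$ has a $(t_i+1)$-chain of length $J_i$ for $\hat w_i$. It follows that $J_i$ is the length of a longest such chain. Both $b_i$ and $a_{i+1}$ are $j_i$-th ends of longest chains, so both lie in the $j_i$-th zone. This proves the claim.

**Joining the pieces.** Put $b_0=1$. We show that $b_{i-1}\le b_i$ for all $i$. This is clear for $i=1$ and $i=q$. For any other $i$, the inequality $b_i<b_{i-1}$ would place $[a_i,b_i]$ inside the zone containing $a_i$ and $b_{i-1}$. This is impossible, since the piece has diameter at least $6R$ and the zone has smaller diameter.

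One of $y[b_{i-1},b_i]$ and $y[a_i,b_i]$ is a suffix of the other. The additional points lie in one zone together with the first point of that suffix, so the two subcurves are within distance $6R$. Together with (2) and Observation 1(1), this gives $\delta(x,y)\le2\rho+1+6R=O(k\log m)$. ∎

It remains to combine the scales.

**Theorem 9 (Upper Bound).** For every $c\ge1$, the set $\mathcal C$ under either $\delta_F$ or $\delta_{dF}$ embeds with distortion $c$ into $\ell_\infty^D$, where
$$D=(m\Delta)^{O(1+m\log^4m/c^2)}.$$

*Proof.* Let $L=O(k\log m)$ be the bound in Lemma 8. Carry out the construction with unit of length $r$, and multiply the test values by $r$. The resulting functions are 1-Lipschitz. If $\delta(x,y)>Lr$, then one of them differs by more than $r$ on $x$ and $y$.

Every nonzero distance in $\mathcal X$ lies in $(Lr,2Lr]$ for one of $O(\log N)$ integer powers $r$ of two. Using the functions for all these $r$ as coordinates embeds $\mathcal X$ with distortion $2L$. This embeds $\mathcal C$ with distortion $4L\le Ck\log m$, for a constant $C$. By (1), the dimension is
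$$\exp(O(\beta))N^{O(1)}=N^{O(1+m\log^2m/k^2)}.$$

If $c\ge C\log m$, take $k=\min\{m,\lfloor c/(C\log m)\rfloor\}$. For smaller $c$, the isometric embedding $P\mapsto(\delta(P,Q))_{Q\in\mathcal C}$, with $\delta$ the distance being embedded, has dimension $N^{O(m)}$. This is within the claimed bound. ∎

## 4 Necessity of the Dimension

We now show that the exponent $m/c^2$ is needed, already for curves on a line. Section 4.1 proves that an extra tooth cannot be hidden by a matching. Section 4.2 produces the extra tooth by a continuous deformation. Section 4.3 shows that a single coordinate rarely detects it.

In this section $\delta$ denotes either distance. We prove upper bounds for $\delta_{dF}$ and lower bounds for $\delta_F$, so every estimate holds for both.

### 4.1 Combs with Long Teeth

The *comb* of a word $a_1\cdots a_n$ over $[0,1]$ is the curve with vertices $0,a_1,0,a_2,\dots,a_n,0$. The part $0,a_i,0$ is its $i$-th *tooth*. A tooth is *long* if $a_i=1$. We identify words with their combs.

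Deleting zeros from a word gives a comb at distance zero. Two words of equal length are at distance at most $\max_i|a_i-a_i'|$.

A *triple* is a word of three letters, at least one of which equals 1. Let $o$ be the triple $(1,0,0)$.

**Lemma 10 (An Extra Tooth).** If $X$ is a concatenation of triples, then $\delta(oX,X)\ge1/6$.

*Proof.* Write $X=a_1\cdots a_n$. After deleting two zeros, $oX=a_0a_1\cdots a_n$ with $a_0=1$. Suppose there is a matching of width $\varepsilon<1/6$.

If $a_i>2\varepsilon$, then the tip of tooth $i$ of $oX$ is matched to a point of $X$ of height greater than $\varepsilon$. Choose such a point, and let $\tau(i)$ be its tooth. Then $a_{\tau(i)}\ge a_i-\varepsilon$.

The partial map $\tau$ is strictly increasing. Indeed, $oX$ returns to 0 between any two tips. So $X$ descends to height at most $\varepsilon$ between the two matched points, which cannot happen within one tooth.

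We have $\tau(0)>0$. Let $i$ be the last long tooth with $\tau(i)>i$. Since $1-4\varepsilon>2\varepsilon$, we can apply $\tau$ five times, and
$$i<\tau(i)<\dots<\tau^5(i)\le n.$$
Any five consecutive letters of $X$ contain a whole triple. Hence there are a long tooth $i'$ and some $0\le j\le4$ with $\tau^j(i)<i'\le\tau^{j+1}(i)$. But then $\tau(i')>\tau^{j+1}(i)\ge i'$, contradicting the choice of $i$. ∎

### 4.2 Growing a Tooth

Fix an integer $k\ge2$. A *loop* is a sequence of triples $v_1\cdots v_q$ with $v_q=o$ and $\|v_j-v_{j-1}\|_\infty\le1/k$ for all $j$, where $v_0=o$. A concatenation of loops is a loop. Comparing triples position by position shows that every loop $V$ satisfies
$$\delta(oV,Vo)\le1/k.\tag{3}$$
The following construction is a combinatorial analogue of Thouless's adiabatic pump [19].

**Lemma 11 (The Pump).** There are loops $W(\varphi)$, for $0\le\varphi\le1$, with at most $6k+5$ triples each, such that
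$$W(0)=o^{6k+4},\qquad W(1)=o^{6k+5},\qquad\delta(W(\varphi),W(\varphi'))\le4|\varphi-\varphi'|.$$

*Proof.* Consider two sequences of pairs:
$$\begin{aligned}
Y^+&=(1,\tfrac1k)(1,\tfrac2k)\cdots(1,1)\ \ (1,1)\ \ (\tfrac{k-1}k,1)\cdots(\tfrac1k,1)(0,1),\\
Y^-&=(0,1)\ \ (\tfrac1k,1)(\tfrac2k,1)\cdots(1,1)\ \ (1,\tfrac{k-1}k)\cdots(1,\tfrac1k)(1,0)\ \ (1,0).
\end{aligned}$$
They have $2k+1$ and $2k+2$ pairs, respectively, and every pair contains a 1. In steps of size at most $1/k$, the first leads from $(1,0)$ to $(0,1)$, and the second leads from $(0,1)$ to $(1,0)$. Read as words, they satisfy $Y^-=0\,Y^+\,0$.

For distinct $i,j\in\{1,2,3\}$ we define a sequence of triples $Y_{ij}$. If $i<j$, write each pair of $Y^+$ into positions $i,j$. If $i>j$, write each pair of $Y^-$ into positions $j,i$. The remaining position holds 0. In both cases $Y_{ij}$ leads from the $i$-th unit vector to the $j$-th. Therefore
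$$V=Y_{12}Y_{23}Y_{31}\qquad\text{and}\qquad V'=Y_{13}Y_{32}Y_{21}$$
are loops, with $6k+4$ and $6k+5$ triples. They become the same word when zeros are deleted, so $\delta(V,V')=0$.

We now contract both loops. For $0\le t\le1$ let
$$h_t(a_1,a_2,a_3)=\begin{cases}(1,\,2ta_2,\,2ta_3)&\text{if }t\le1/2,\\(\max\{a_1,2-2t\},\,a_2,\,a_3)&\text{if }t\ge1/2.\end{cases}$$
This map sends triples to triples and fixes $o$. In the maximum norm, it is 1-Lipschitz in the triple and 2-Lipschitz in $t$. Applied triple by triple, it thus sends loops to loops. Moreover, $h_1$ is the identity and $h_0$ sends every triple to $o$.

Take $W(\varphi)=h_{2\varphi}(V)$ for $\varphi\le1/2$ and $W(\varphi)=h_{2-2\varphi}(V')$ for $\varphi>1/2$. The Lipschitz bound holds on each half, and it holds across $1/2$ because $\delta(V,V')=0$. ∎

For $\varphi\in[0,1]^s$, define
$$X(\varphi)=W(\varphi_1)\cdots W(\varphi_s).$$
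By Observation 1(1), both $X(\varphi)$ and $oX(\varphi)$ are 4-Lipschitz in $\varphi$ with respect to the maximum norm.

Suppose that $\varphi$ and $\varphi'$ differ only in that $\varphi_i=0$ and $\varphi'_i=1$. Then $X(\varphi')$ arises from $X(\varphi)$ by inserting $o$ after the first $i-1$ loops. Applying (3) to the concatenation of these loops gives
$$\delta\big(X(\varphi'),oX(\varphi)\big)\le1/k.\tag{4}$$

### 4.3 The Lower Bound

Inequality (4) says that $s$ different directions in the cube all lead to nearly the same change of the curve. Khot and Naor [15] use exact identifications of this kind to obtain non-embeddability results for quotients. To reach high moments, we differentiate powers of a Lipschitz function, in the spirit of Gromov and Milman [9].

**Lemma 12 (A Single Coordinate).** Let $f$ be a 1-Lipschitz function on combs, and put
$$g(\varphi)=\max\big\{0,\ |f(oX(\varphi))-f(X(\varphi))|-1/k\big\}.$$
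For uniformly random $\varphi\in[0,1]^s$ and every integer $p\ge1$, we have $(\mathbb E\,g^p)^{1/p}\le12p/s$.

*Proof.* Let $F(\varphi)=f(X(\varphi))$. In the maximum norm, $F$ is 4-Lipschitz and $g$ is 8-Lipschitz. Both are therefore differentiable almost everywhere, with
$$\sum_i|\partial_iF|\le4\qquad\text{and}\qquad\sum_i|\partial_ig|\le8.$$

Fix all coordinates except $\varphi_i$, and regard $F$ and $g$ as functions on $[0,1]$. Let $\gamma$ be the minimum of $g$ on this segment. By (4),
$$\gamma\le g(0)\le|F(1)-F(0)|\le\int_0^1|\partial_iF|.$$
Consequently $\gamma^p\le\int_0^1g^{p-1}|\partial_iF|$. At every point of the segment we then have
$$g^p\le\gamma^p+\int_0^1p\,g^{p-1}|\partial_ig|\le\int_0^1g^{p-1}\big(|\partial_iF|+p|\partial_ig|\big).$$

Integrate this inequality over the cube and sum over $i$. With Hölder's inequality we get
$$s\,\mathbb E\,g^p\le(4+8p)\,\mathbb E\,g^{p-1}\le12p\,(\mathbb E\,g^p)^{1-1/p},$$
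which proves the lemma. ∎

We can now prove the main result of this section.

**Theorem 13 (Lower Bound).** Let $\Delta\ge\sqrt m$ and $d\ge1$. If $\mathcal C$ under either $\delta_F$ or $\delta_{dF}$ embeds into $\ell_\infty^D$ with distortion $c$, then $\log(2D)=\Omega(m/c^2)$.

*Proof.* It suffices to consider $d=1$. We may assume $\sqrt m\ge48c$, since otherwise $m/c^2$ is bounded and the claim is trivial. Put $k=\lceil24c\rceil$ and $s=\lfloor m/(40k)\rfloor$. Then $s\ge1$ and $s=\Omega(m/c)$. The combs $X(\varphi)$ and $oX(\varphi)$ have at most $6s(6k+5)+7\le40ks\le m$ vertices.

Scale the grid and the embedding by $1/\Delta$. Extend each coordinate $\Phi_j$ to a 1-Lipschitz function on all curves by setting
$$f_j(P)=\min_{Q\in\mathcal C}\big(\Phi_j(Q)+\delta(P,Q)\big).$$
Rounding a comb to the grid moves it by at most $1/(2\Delta)$. Since $\Delta\ge48c$, Lemma 10 implies for every $\varphi$ that
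$$\max_j|f_j(oX(\varphi))-f_j(X(\varphi))|\ge\frac{1/6-1/\Delta}{c}-\frac1\Delta\ge\frac1{8c}.$$

Let $g_j$ be the function of Lemma 12 for $f_j$. Then $\max_jg_j(\varphi)\ge1/(8c)-1/k\ge1/(12c)$ for every $\varphi$. Hence
$$\Big(\frac1{12c}\Big)^p\le\sum_{j=1}^D\mathbb E\,g_j^p\le D\Big(\frac{12p}s\Big)^p.$$
For $p=\lceil\log(2D)\rceil$ we have $D^{1/p}\le2$, and so $p\ge s/(288c)=\Omega(m/c^2)$. ∎

## 5 Discussion and Future Work

We showed that an embedding of the Fréchet distance into $\ell_\infty$ with distortion $c$ needs a number of coordinates exponential in $m/c^2$. For curves on a grid, this many suffice up to logarithmic factors in the exponent. In particular, no reduction to nearest neighbor search in $\ell_\infty$ through a fixed embedding of polynomial dimension can have an approximation factor much below $\sqrt m$. This does not restrict embeddings that depend on the data set.

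Three questions remain. Can the logarithmic gap between Theorems 9 and 13 be closed? Can the dependence of the dimension on $\Delta$ be removed? Finally, our coordinates search through superpolynomially many templates. Can distortion close to $\sqrt m$ be achieved by an embedding that is computable in polynomial time?
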